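# A short proof of the twelfth moment bound for Hecke L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Humphries–Khan bound for the twelfth moment of central values of Hecke $L$-functions in the weight aspect. Apart from textbook facts about $L$-functions, the arithmetic inputs are Kuznetsov's sum formula and Estermann's functional equation. Plancherel's theorem replaces all stationary phase analysis. No moment estimate or subconvex bound is assumed, and Jutila's theorem for Maass forms is proved at the same time.

## 1. Introduction

All forms in this paper are for $\mathrm{SL}_2(\mathbb Z)$.

**Theorem 1** (Humphries–Khan [HK]). *For $T\ge1$ and $\varepsilon>0$,*
$$\sum_{T\le k_f\le 2T}\frac{L(\frac12,f)^{12}}{L(1,\operatorname{ad}f)}\ll_\varepsilon T^{4+\varepsilon},$$
*where $f$ runs over holomorphic Hecke cusp forms and $k_f$ is the weight.*

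### Previous work

The analogue for Maass forms is due to Jutila [J]. The model for both results is the twelfth moment bound for $\zeta$ of Heath-Brown [HB], reproved by Iwaniec [I].

The only earlier proof of Theorem 1 that I know is that of [HK]. It inserts a special quotient of gamma functions into the fourth moment reciprocity formula of Kuznetsov [K] and Motohashi [M2]. It finds an asymptotic formula for the dual weight by stationary phase, and then proves that these weights are almost orthogonal. This reduces the problem to Jutila's mean square theorem for short fourth moments of Maass forms [J, Theorem 1], which is quoted. The proof also quotes the third moment and Weyl bounds of Peng and Frolenkov, Khan's fifth moment bound, the spectral large sieve, and a bound for the sixteenth moment of $\zeta$.

### What is new

The contribution of this paper is the proof, which quotes none of those results. It rests on three simplifications.

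1. **One test function for a whole set of short intervals.** We then need only an $L^2$ bound for one dual weight. Plancherel's theorem supplies it, and no phase is ever computed.
2. **Compact support on the Kloosterman side.** The test function comes from Fourier inversion and a cutoff. Its Mellin transform is entire and rapidly decreasing. The delicate decay conditions in [M2] and [HK] therefore disappear, and the case of reciprocity that we need has a short proof, which is included.
3. **One inequality for the whole spectrum.** Holomorphic forms, Maass forms and Eisenstein series are treated together. The resulting inequality improves any polynomial bound to the required one.

Several ideas are borrowed. Feeding a mean square bound back into itself is Jutila's idea [J]. Summing over well-spaced intervals goes back to [HB] and [I]. The use of the root number is from [M1, §3.3] and [HK]. Section 5 follows the method of [K] and [M2].

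### The statement we prove

Let $f$ range over:

- the holomorphic Hecke cusp forms of weight $k$, with $\nu_f=k-1$;
- the Hecke–Maass cusp forms of eigenvalue $\frac14+t^2$ (at level one $t$ is real), with $\nu_f=2|t|$;
- the Eisenstein series $E(\cdot,\frac12+it)$, $t\in\mathbb R$, with $\nu_f=2|t|$ and $L(z,f)=\zeta(z+it)\zeta(z-it)$.

Let $df$ be the measure that gives a cusp form mass $1/L(1,\operatorname{ad}f)$ and equals $dt/(2\pi|\zeta(1+2it)|^2)$ on Eisenstein series. Central values are real, so
$$M(n)=\frac1n\int_{n-1\le\nu_f<n}L(\tfrac12,f)^4\,df\qquad(n=1,2,\dots)$$
is nonnegative.

**Theorem 2.** $\displaystyle\sum_{n\le X}M(n)^3\ll_\varepsilon X^{1+\varepsilon}$.

Since $L(1,\operatorname{ad}f)\ll\nu_f^{\varepsilon}$ for cusp forms, we have
$$\sum_{k_f=k}\frac{L(\frac12,f)^{12}}{L(1,\operatorname{ad}f)}\ll k^{2\varepsilon}\Bigg(\sum_{k_f=k}\frac{L(\frac12,f)^4}{L(1,\operatorname{ad}f)}\Bigg)^3\le k^{3+2\varepsilon}M(k)^3.$$
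So Theorem 2 implies Theorem 1. It implies Jutila's twelfth moment bound in the same way.

**Notation.** Put $\theta=x\,d/dx$ and
$$\tilde\phi(s)=\int_0^\infty\phi(x)x^{s}\frac{dx}x,\qquad\langle\phi,B\rangle=\int_0^\infty\phi(x)B(x)\frac{dx}x,\qquad\|\phi\|^2=\int_0^\infty|\phi(x)|^2\frac{dx}x.$$
The norms $\|\cdot\|_p$ refer to Lebesgue measure on $\mathbb R$. We write $\sigma=\Re s$, and $\eta=\pm1$ is a sign. The number $\varepsilon>0$ is small and $A$ is arbitrarily large. Implied constants may depend on $\varepsilon$, $A$, other fixed exponents, and orders of derivatives.

## 2. Standard facts

**$L$-functions** (see [M1, Chapter 3], [IK]). Let $\lambda_f(n)$ be the normalised Hecke eigenvalues. Then $\lambda_f(n)\ll n$ uniformly, and for $\Re z>3$,
$$L(z,f)^2=\zeta(2z)\sum_{n\ge1}d(n)\lambda_f(n)n^{-z}.\tag{1}$$
The set $\{\nu_f\le X\}$ has measure $\ll X^{O(1)}$. Also $L(z,f)\ll(1+\nu_f)^{O(1)}$ for bounded $z$ away from the poles. Hence $M(n)\ll n^{O(1)}$.

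Let $\lambda_f(-1)$ be $-1$ for odd Maass forms and $1$ otherwise. The functional equation gives
$$L(\tfrac12,f)=0\quad\text{if $f$ is an odd Maass form or has weight }k\equiv2\pmod 4.\tag{2}$$

**Bessel kernels.** Put
$$B_r^+(x)=\frac{\pi}{\sin\pi r}\big(J_{-2r}(x)-J_{2r}(x)\big),\qquad B_r^-(x)=4\cos(\pi r)K_{2r}(x).$$
These are even and entire in $r$, and are bounded for $x\ge1$ and bounded $r$. For nonholomorphic $f$ let $B_f^\eta=B^\eta_{it}$. For holomorphic $f$ let $B_f^+=2\pi i^kJ_{k-1}$ and $B_f^-=0$.

Write $\nu=\nu_f$, $\xi_+(v)=\cosh v$ and $\xi_-(v)=|\sinh v|$. The classical integral representations [W, §§2.2, 6.21, 6.22] are
$$B^\eta_{it}(x)=4\int_0^\infty\cos(x\xi_\eta(v))\cos(\nu v)\,dv,\qquad J_{k-1}(x)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}e^{i\nu v-ix\sin v}\,dv.\tag{3}$$
The partial integrals of the first are $\ll(1+\nu)(1+|\log x|)$. To see this, estimate trivially up to $v=1+|\log x|$ and integrate by parts once beyond that point.

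The Mellin transforms [W, §§13.21, 13.24] are
$$\tilde B_r^\eta(s)=2^s\Gamma(\tfrac s2+r)\Gamma(\tfrac s2-r)\times\begin{cases}\cos\frac{\pi s}2,&\eta=+,\\ \cos\pi r,&\eta=-,\end{cases}\qquad\tilde J_{k-1}(s)=2^{s-1}\frac{\Gamma(\frac{k-1+s}2)}{\Gamma(\frac{k+1-s}2)}.\tag{4}$$
The defining integrals converge absolutely for $r\in i\mathbb R$ and $0<\sigma<\frac12$; elsewhere we take (4) as the definition. In that range Euler's beta integral also gives the Mellin form of (3):
$$\tilde B^\eta_{it}(s)=2\Gamma(s)\cos\frac{\pi s}2\int_{\mathbb R}\xi_\eta(v)^{-s}e^{i\nu v}\,dv.\tag{5}$$

For $\alpha>0$, let $\mathcal C_\alpha$ be the class of smooth $\phi$ on $(0,\infty)$ with $\theta^j\phi(x)\ll_{j,A}\min(x^\alpha,x^{-A})$ for all $j$ and $A$. Bessel's equation says that $(\theta^2+\eta x^2)B_f^\eta=\pm\nu_f^2B_f^\eta$. Repeated integration by parts, together with the bounds for $B_f^\eta$ from (3), therefore gives
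$$\langle\phi,B_f^\eta\rangle\ll(1+\nu_f)^{-A}\qquad(\phi\in\mathcal C_\alpha).\tag{6}$$
The implied constant depends linearly on finitely many of the constants in the definition of $\mathcal C_\alpha$.

**Kuznetsov's formula** [M1, Theorems 2.3 and 2.5]. For $\phi\in\mathcal C_4$ and $m,n\ge1$,
$$\sum_{c\ge1}\frac{S(m,\eta n;c)}c\,\phi\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\lambda_f(\eta)\lambda_f(m)\lambda_f(n)\langle\phi,B_f^\eta\rangle\,df.\tag{7}$$

**Estermann's function** [M1, Lemma 3.7]. For $(a,c)=1$ let $D(w,\frac ac)=\sum_n d(n)e^{2\pi ian/c}n^{-w}$. Then $D(w,\frac ac)-c^{1-2w}\zeta(w)^2$ is entire and of polynomial growth in vertical strips. With $a\bar a\equiv1\pmod c$,
$$D(w,\tfrac ac)=2(2\pi)^{2w-2}\Gamma(1-w)^2c^{1-2w}\Big(D(1-w,\tfrac{\bar a}c)-\cos(\pi w)D(1-w,-\tfrac{\bar a}c)\Big).\tag{8}$$
Writing $D$ in terms of Hurwitz zeta functions shows that $D(w,\frac ac)\ll c^2$, locally uniformly in $\Re w>0$, $w\ne1$.

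## 3. Theorem 2 from one inequality

Call $\beta\ge1$ *admissible* if $\sum_{n\le X}M(n)^2\ll X^\beta$ for $X\geq1$. Some $\beta$ is admissible, since $M(n)\ll n^{O(1)}$.

**Proposition 3.** *Let $\beta$ be admissible, let $T^\varepsilon\le G\le T^{1-\varepsilon}$, and let $\mathcal R$ be a set of $R\ge1$ integers in $[T,2T)$. Then*
$$\sum_{n\in\mathcal R}M(n)\ll T^\varepsilon\Big(RG+R^{1/2}(T/G)^{\beta/2}\Big).$$

*Proof of Theorem 2.* Let $T$ be a power of $2$. Arrange the values $M(n)$, $T\le n<2T$, as $M_1\ge\dots\ge M_T$. Apply the proposition to the $R$ largest, with
$$G=T^\varepsilon(T^\beta/R)^{1/(\beta+2)}.$$
This $G$ is allowed when $\varepsilon\le1/(\beta+2)$. We obtain
$$M_R\ll T^{2\varepsilon}(T^\beta/R)^{1/(\beta+2)}.\tag{9}$$
Hence $\sum_{R\le T}M_R^2\ll T^{3\beta/(\beta+2)+4\varepsilon}$, so every exponent greater than $3\beta/(\beta+2)$ is admissible. The infimum $\beta_0\ge1$ of the admissible exponents thus satisfies $\beta_0\le3\beta_0/(\beta_0+2)$. This forces $\beta_0=1$.

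Now (9) with $\beta=1+\varepsilon$ gives $M_R^3\ll T^{1+7\varepsilon}/R$. Sum over $R$ and over the powers of two $T\le X$. ∎

It remains to prove Proposition 3, and we may assume that $T$ is large. Define
$$\mathcal M^\eta(z,\phi)=\int\lambda_f(\eta)L(z,f)^4\langle\phi,B^\eta_f\rangle\,df\qquad(\Re z\neq1).$$
We majorise the sum over $\mathcal R$ by such moments (§4), transform them (§5), and bound the result (§6).

## 4. The test functions

**Lemma 4.** *In the setting of Proposition 3, there are smooth functions $\phi_+,\phi_-$ supported in $[T/4,4T]$ such that*
$$T\sum_{n\in\mathcal R}M(n)\ll1+\sum_\eta|\mathcal M^\eta(\tfrac12,\phi_\eta)|,\tag{10}$$
$$\|\theta^j\phi_\eta\|\ll(RGT)^{1/2}(T/G)^j\qquad(j\ge0),\tag{11}$$
$$\tilde\phi_\eta(s)\ll RG\,T^\sigma(1+|s|)^{1/2}\qquad(0\le\sigma\le2).\tag{12}$$

*Proof.* Fix $g\in C_c^\infty(-1,1)$ such that $\omega(y)=\int g(u)e^{iyu}du$ is nonnegative on $\mathbb R$ and at least $1$ on $[-2,2]$. A multiple of the convolution square of a narrow even bump will do. Let $\mathcal R_0$ be a maximal $G$-separated subset of $\mathcal R$, and put
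$$H(y)=\sum_{n\in\mathcal R_0}\omega\Big(\frac{y-n}G\Big)=\int q(v)e^{iyv}\,dv,\qquad q(v)=Gg(Gv)\sum_{n\in\mathcal R_0}e^{-inv}.$$
Then $0\le H\ll1$ and $\|H\|_1\ll RG$, and $H\ge1$ on $[n-1,n]$ for every $n\in\mathcal R$. Clearly $\|q\|_\infty\ll RG$, and Plancherel gives $\|q\|_2^2\ll RG$.

Let $p(v)=\sin v$ if $\eta=+$, and $p(v)=\sinh v$ if $\eta=-$. Define $Q$ by $Q(p(v))=q(v)$ for $|v|\le1/G$, and $Q=0$ elsewhere. Fix a smooth $W$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,3]$. Set
$$\psi(x)=\int Q(\xi)e^{ix\xi}\,d\xi,\qquad\phi_\eta(x)=xW(x/T)\psi(x).$$

*Proof of (11) and (12).* Since $Q$ is supported in $|\xi|\le2/G$, Plancherel gives $\|\psi^{(j)}\|_2\ll G^{-j}(RG)^{1/2}$. This implies (11). Next let $W_s(x)=W(x)x^s$, with Fourier transform $\widehat{W_s}$. Then
$$\tilde\phi_\eta(s)=T^s\int\psi(x)W_s(x/T)\,dx\ll T^\sigma\|Q\|_\infty\|\widehat{W_s}\|_1.$$
By Cauchy–Schwarz and Plancherel, $\|\widehat{W_s}\|_1\ll(\|W_s\|_2\|W_s'\|_2)^{1/2}\ll(1+|s|)^{1/2}$. This gives (12).

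*Proof of (10).* We first show that the cutoff $W$ has negligible effect. We have
$$\psi(x)=\sum_{n\in\mathcal R_0}\int g(u)\,p'(u/G)\,e^{i(xp(u/G)-nu/G)}\,du.$$
Let $x$ be real and outside $[T/2,3T]$, and put $Y=(T+|x|)/G\ge(T+|x|)^\varepsilon$. Since $p'(u/G)=1+O(G^{-2})$, the phase has first derivative of size $\asymp Y$ and higher derivatives $\ll Y$. Integration by parts shows that $\psi(x)\ll(T+|x|)^{-A}$, and likewise for each derivative of $\psi$.

Extend $B_f^\eta$ to $x<0$ by (3), so that it is even or odd. Apply (6), with $\alpha=1$, to $x(1-W(x/T))\psi(x)$ on each half-line. This gives
$$\langle\phi_\eta,B_f^\eta\rangle=\int_{\mathbb R}\psi(x)B_f^\eta(x)\,dx+O\big((T+\nu)^{-A}\big).$$
By (3) and Fourier inversion, the integral equals
$$\begin{cases}2\pi i^k\big(H(\nu)-H(-\nu)\big)&\text{if }\eta=+\text{ and $f$ is holomorphic},\\ 2\pi\big(H(\nu)+H(-\nu)\big)&\text{if }\eta=-\text{ and $f$ is nonholomorphic},\\ 0&\text{otherwise.}\end{cases}$$
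The last case uses $Q(\pm\cosh v)=0$. The bound stated after (3) justifies the interchange of integrals.

Finally $H(-\nu)\ll(T+\nu)^{-A}$, and by (2) the signs $i^k$ and $\lambda_f(-1)$ may be dropped. Therefore
$$\sum_\eta\mathcal M^\eta(\tfrac12,\phi_\eta)=2\pi\int H(\nu_f)L(\tfrac12,f)^4\,df+O(1),$$
and (10) follows by positivity. ∎

## 5. Reciprocity

Put
$$\gamma_+(w)=\frac{2^{2-4w}}{\pi^2}\Gamma(1-w)^4(1+\cos^2\pi w),\qquad\gamma_-(w)=-\frac{2^{3-4w}}{\pi^2}\Gamma(1-w)^4\cos\pi w.$$
These have poles only at $w=1,2,\dots$. On any other vertical line, Stirling's formula gives $\gamma_\pm(w)\ll(1+|w|)^{2-4\Re w}$.

For $\phi\in C_c^\infty(0,\infty)$ and $\Re z>0$, define
$$\phi_z^\pm(x)=\frac1{\pi i}\int\tilde\phi(2w-2z)\gamma_\pm(w)x^{2w+2z-2}\,dw,\tag{13}$$
over any vertical line with $\Re w<1$. The function $\tilde\phi$ is entire and rapidly decreasing in vertical strips. Moving the line therefore shows that $\phi_z^\pm\in\mathcal C_\alpha$ for $0<\alpha<2\Re z$, locally uniformly in $z$.

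**Lemma 5.** *Let $\phi$ be smooth and supported in $[T/4,4T]$, with $T\geq4$. Suppose that $\|\phi\|\ll\Lambda T$ and that $\tilde\phi(s)\ll\Lambda T^\sigma(1+|s|)^{1/2}$ for $0\le\sigma\le2$. Then*
$$\mathcal M^\eta(\tfrac12,\phi)=\sum_\pm\mathcal M^{\pm\eta}(\tfrac12,\phi^\pm_{1/2})+O(\Lambda T^{1+\varepsilon}).$$

*Proof.* Let
$$\Delta(z)=\mathcal M^\eta(z,\phi)-\sum_\pm\mathcal M^{\pm\eta}(z,\phi_z^\pm).$$
By (6), the cuspidal part of $\Delta$ is holomorphic in $\Re z>0$. The Eisenstein part is holomorphic in each of the regions $0<\Re z<1$ and $\Re z>1$.

**Step 1: the identity for $\Re z>3$.** Put
$$Z_c^\eta(w)=\sum_{a\bmod c}^{*}D(w,\tfrac ac)D(w,\tfrac{\eta\bar a}c),$$
where the star restricts to $(a,c)=1$. For $\Re w>1$ this equals $\sum_{m,n}d(m)d(n)S(m,\eta n;c)(mn)^{-w}$. By (8),
$$Z_c^\eta(w)=(4\pi/c)^{4w-2}\sum_\pm\gamma_\pm(w)Z_c^{\pm\eta}(1-w).\tag{14}$$
By (1) and (7),
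$$\mathcal M^\eta(z,\phi)=\zeta(2z)^2\sum_{m,n,c}\frac{d(m)d(n)}{(mn)^z}\frac{S(m,\eta n;c)}c\,\phi\Big(\frac{4\pi\sqrt{mn}}c\Big).\tag{15}$$
The same formula holds with $\phi_z^\pm\in\mathcal C_4$ in place of $\phi$. Mellin inversion turns (15) into
$$\zeta(2z)^2\sum_c\frac1{\pi i}\int_{(3/2)}\tilde\phi(2w-2z)(4\pi)^{2z-2w}c^{2w-2z-1}Z_c^\eta(w)\,dw.$$
For each $c$, move the line to $\Re w=-\frac12$, apply (14), and expand the Dirichlet series. The trivial bound $|S(m,n;c)|\le c$ gives absolute convergence on both lines. By (13) and (15), the new integrals sum to $\sum_\pm\mathcal M^{\pm\eta}(z,\phi_z^\pm)$. So $\Delta(z)$ is the total contribution of the poles at $w=1$.

Up to an entire function, $Z_c^\eta(w)$ equals
$$\sum_{a\bmod c}^*\Big(2c^{1-2w}\zeta(w)^2D(w,\tfrac ac)-c^{2-4w}\zeta(w)^4\Big).$$
Ramanujan's identities give
$$\sum_cc^{-2z}\sum^*_{a\bmod c}D(w,\tfrac ac)=\frac1{\zeta(2z)}\sum_n\frac{d(n)\sigma_{1-2z}(n)}{n^w}=\frac{\zeta(w)^2\zeta(w+2z-1)^2}{\zeta(2z)\zeta(2w+2z-1)}$$
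for $\Re w>1$. Since $D\ll c^2$, the outer expressions agree throughout $\Re w>0$, $w\ne1$. Hence $\Delta(z)=P(z)$, where
$$P(z)=2\zeta(2z)^2\operatorname*{Res}_{w=1}\frac{\tilde\phi(2w-2z)\,\zeta(w)^4}{(4\pi)^{2w-2z}\zeta(2w+2z-1)}\bigg(\frac{2\zeta(w+2z-1)^2}{\zeta(2z)}-\zeta(2w+2z-2)\bigg).$$
This function is meromorphic in $z\in\mathbb C$, so $\Delta=P$ throughout $\Re z>1$.

**Step 2: crossing $\Re z=1$.** The Eisenstein part of $\Delta(z)$ is
$$\frac1{2\pi i}\int_{(0)}E(z,r)\,dr,\qquad E(z,r)=\frac{\zeta(z+r)^4\zeta(z-r)^4}{\zeta(1+2r)\zeta(1-2r)}\big(\langle\phi,B_r^\eta\rangle-h_z(r)\big),$$
where, by (13),
$$h_z(r)=\frac1{\pi i}\int\tilde\phi(2w-2z)\sum_\pm\gamma_\pm(w)\tilde B_r^{\pm\eta}(2w+2z-2)\,dw.\tag{16}$$
By (4), we may integrate over any line with $1-\Re z+|\Re r|<\Re w<1$. Thus $h_z(r)$ is even in $r$ and holomorphic in both variables for $|\Re r|<\Re z$.

Let $z$ cross the line $\Re z=1$ near $1+i$. The poles $r=\pm(1-z)$ then cross the imaginary axis. Indent the contour ahead of them, and straighten it once $\Re z<1$. As $E$ is even in $r$, the two poles contribute equally, and we get
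$$\Delta(z)=P(z)-2\operatorname*{Res}_{r=1-z}E(z,r).\tag{17}$$
By meromorphic continuation this holds for $\frac12<\Re z<1$.

**Step 3: the bound at $z=\frac12$.** Let $\rho=\varepsilon/8$. Since $\Delta$ is holomorphic near $\frac12$, it suffices to bound it on the circle $|z-\frac12|=\rho$.

For $z$ near this circle, write the residue in $P$ as an integral over $|w-1|=\rho/4$. Write the residue in (17) as an integral over $|r-(1-z)|=\rho/4$. The zeta factors have no other singularities in or on these two small circles.

Starting with $z$ near $\frac12+\rho$, replace the contour in (16) by the line $\Re w=1+3\rho$ together with the clockwise circle $|w-1|=\rho/4$. The only possible pole of $\tilde B_r^{\pm\eta}(2w+2z-2)$ in $\Re w>\frac12$ is $w_0=1-z+r$. Whenever $|z-\frac12|=\rho$ and $|r-(1-z)|\le\rho/4$, it satisfies
$$\tfrac74\rho\le|w_0-1|\le\tfrac94\rho.$$
So it never meets the new contour. These integrals therefore continue (17) along the whole circle $|z-\frac12|=\rho$.

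We now estimate trivially. On all the contours, $\tilde\phi(2w-2z)\ll\Lambda T^{1+8\rho}|w|^{1/2}$. Also $\langle\phi,B_r^\eta\rangle\ll\|\phi\|\ll\Lambda T$. The remaining factors do not depend on $\phi$ and are $O_\rho(1)$ on the circles. On the line, Stirling's formula gives
$$\gamma_\pm(w)\tilde B_r^{\pm\eta}(2w+2z-2)\ll|w|^{2\Re z-2\Re w-1}\le|w|^{-2},$$
so the integral converges absolutely. Hence $\Delta(z)\ll\Lambda T^{1+\varepsilon}$ on the circle, and the maximum principle finishes the proof. ∎

## 6. The dual moment

**Lemma 6.** *Let $\beta$ be admissible and $1\le U\le T^{1-\varepsilon}$. Let $\phi$ be smooth and supported in $[T/4,4T]$, with $\|\theta^j\phi\|\ll_j NU^j$ for all $j\ge0$. Then, for all choices of signs,*
$$\mathcal M^\eta(\tfrac12,\phi^\pm_{1/2})\ll T^\varepsilon NU^{(1+\beta)/2}.$$

*Proof.* Put $\gamma(s)=\gamma_\pm(\frac{1+s}2)$. For $\sigma<1$ this is holomorphic and $\ll_\sigma(1+|s|)^{-2\sigma}$. By (13), the weight attached to $f$ is
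$$\langle\phi_{1/2}^\pm,B_f^\eta\rangle=\frac1{2\pi i}\int_{(\varepsilon)}\tilde\phi(s)\gamma(s)\tilde B_f^\eta(s)\,ds.\tag{18}$$

For fixed $\sigma$ and $\alpha\ge0$, Plancherel's theorem for the Mellin transform gives
$$\int_{(\sigma)}|\tilde\phi(s)|^2(1+|s|)^\alpha\,|ds|\ll T^{2\sigma}N^2U^\alpha.\tag{19}$$
This is immediate for even integers $\alpha$, and follows for other $\alpha$ by Hölder's inequality. By Cauchy–Schwarz and $U\le T^{1-\varepsilon}$, we deduce that
$$\int_{(-A)}|\tilde\phi(s)|\,|s|^{A+j}\,|ds|\ll NT^{-A}U^{A+j+1}\ll N\tag{20}$$
when $A$ is large in terms of $j$ and $\varepsilon$. Trivially, $\tilde\phi(s)\ll N$ for $\sigma\le0$.

**Holomorphic forms.** Move the line in (18) to $\sigma=-A$, with $A$ a large even integer. By (4), poles are crossed only when $k\le A$, and they contribute $O(N)$. On the new line, the relation $\Gamma(u+1)=u\Gamma(u)$ gives
$$|\tilde J_{k-1}(s)|=\prod_{\ell=0}^{A}|k-1+s+2\ell|^{-1}\ll(k+|s|)^{-A-1}.$$
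So $\gamma(s)\tilde B_f^\eta(s)\ll k^{-j}|s|^{A+j}$. By (20), the weight (18) is $\ll Nk^{-j}$ for every $j$. The holomorphic forms therefore contribute $O(N)$.

**Maass forms and Eisenstein series.** By (5), the weight (18) is $h(\nu_f)$, where $h$ is a Fourier transform:
$$h(\nu)=2\int_{\mathbb R}\Phi(v)e^{i\nu v}\,dv,\qquad\Phi(v)=F(\xi_\eta(v)),\qquad F(\xi)=\frac1{2\pi i}\int_{(\varepsilon)}\tilde\phi(s)\kappa(s)\xi^{-s}\,ds.$$
Here $\kappa(s)=\gamma(s)\Gamma(s)\cos\frac{\pi s}2$. Its only poles in $\sigma<1$ are at $0,-2,-4,\dots$, and they are at most simple. On other vertical lines in this half-plane,
$$\kappa(s)\ll(1+|s|)^{-\sigma-1/2}.\tag{21}$$
We claim that, for $j\ge1$ and $0\le\ell\le j$,
$$\int_{\mathbb R}(1+v^2)|\Phi^{(\ell)}(v)|^2\,dv\ll T^{2\varepsilon}N^2U^{2j-1}.\tag{22}$$

For $|v|\le1$ we have $\xi_\eta(v)\le2$. Move the line in $F$ to $\sigma=-A$, with $A$ a large odd integer. The residues form an even polynomial in $\xi$ with coefficients $O(N)$. By (20) and (21), the remaining integral has $\ell$-th derivative $\ll N\xi^{A-\ell}$. So $F(|\xi|)$ is of class $C^j$ on $[-2,2]$, with derivatives $O(N)$. Hence $\Phi^{(\ell)}(v)\ll N$ for $|v|\le1$.

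For $|v|\ge1$ substitute $\xi=\xi_\eta(v)$. Then $d/dv=(\xi_\eta'/\xi_\eta)\,\theta$, where now $\theta=\xi\,d/d\xi$. The factor $\xi_\eta'/\xi_\eta$ is $\tanh v$ or $\coth v$, so it has size $\asymp1$ and bounded derivatives. Also $1+v^2\ll\xi^{2\varepsilon}$. It therefore suffices to note that, for $\ell\le j$, Plancherel, (21) and (19) give
$$\int_0^\infty|\theta^\ell F(\xi)|^2\xi^{2\varepsilon}\frac{d\xi}\xi=\frac1{2\pi}\int_{(\varepsilon)}|s^\ell\tilde\phi(s)\kappa(s)|^2\,|ds|\ll T^{2\varepsilon}N^2U^{2j-1}.$$
This proves (22).

Let $b_n=\max_{[n-1,n]}|h|$, so that $b_n^2\ll\int_{n-1}^n(|h|^2+|h'|^2)$. By Plancherel and (22), for every $j\ge1$,
$$\sum_{n\ge1}n^{2j}b_n^2\ll\int_{\mathbb R}(1+\nu^{2j})\big(|h(\nu)|^2+|h'(\nu)|^2\big)\,d\nu\ll T^{2\varepsilon}N^2U^{2j-1}.$$
Fix an integer $J>\beta/2$, and use this bound with $j=1$ and $j=J+1$. By Cauchy–Schwarz, the nonholomorphic forms contribute at most
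$$\sum_nnb_nM(n)\le\Big(\sum_nn^2b_n^2\big(1+\tfrac nU\big)^{2J}\Big)^{1/2}\Big(\sum_nM(n)^2\big(1+\tfrac nU\big)^{-2J}\Big)^{1/2}\ll T^\varepsilon NU^{1/2}\cdot U^{\beta/2}.$$
The last factor comes from the admissibility of $\beta$ and a dyadic decomposition. ∎

*Proof of Proposition 3.* Take $\phi_+$ and $\phi_-$ from Lemma 4. By (11) and (12), Lemma 5 applies with $\Lambda=RG$, and Lemma 6 applies with $N=(RGT)^{1/2}$ and $U=T/G$. Since $NU^{1/2}=TR^{1/2}$, inequality (10) gives
$$T\sum_{n\in\mathcal R}M(n)\ll T^{1+\varepsilon}RG+T^{1+\varepsilon}R^{1/2}(T/G)^{\beta/2}.$$
This proves Proposition 3, and with it Theorems 2 and 1. ∎

## References

[HB] D. R. Heath-Brown, *The twelfth power moment of the Riemann-function*, Quart. J. Math. Oxford (2) **29** (1978), 443–462.

[HK] P. Humphries and R. Khan, *The twelfth moment of Hecke L-functions in the weight aspect*, arXiv:2207.00543.

[I] H. Iwaniec, *Fourier coefficients of cusp forms and the Riemann zeta-function*, Séminaire de Théorie des Nombres de Bordeaux, 1979–80, Exp. 18.

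[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[J] M. Jutila, *The twelfth moment of central values of Hecke series*, J. Number Theory **108** (2004), 157–168.

[K] N. V. Kuznetsov, *Sums of Kloosterman sums and the eighth power moment of the Riemann zeta-function*, Tata Inst. Fund. Res. Stud. Math. **12** (1989), 57–117.

[M1] Y. Motohashi, *Spectral Theory of the Riemann Zeta-Function*, Cambridge University Press, 1997.

[M2] Y. Motohashi, *A functional equation for the spectral fourth moment of modular Hecke L-functions*, arXiv:math/0310105.

[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
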